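\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Tame}{{\rm Tame}}

\allowdisplaybreaks

\begin{document}

\title[Null systems and zero-dimensional extensions]{Null systems without
tame zero-dimensional extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a minimal null homeomorphism of a one-dimensional compact metric
space which is not a factor of any zero-dimensional tame system. Thus, in
contrast to zero entropy, neither nullness nor tameness can always be retained
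in a zero-dimensional extension. It follows that the algebra of tame functions
on $\Z$ is not generated by the tame subsets of $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of M. Boyle, D. Fiebig, and U. Fiebig \cite{BFF} states that every
homeomorphism of a compact metric space with zero topological entropy is a
factor of a subshift with zero entropy. T. Downarowicz and D. Huczek \cite{DH}
proved that an arbitrary system has a zero-dimensional extension with the same
simplex of invariant measures and the same entropy function. Results of this
kind allow many problems in entropy theory to be reduced to zero-dimensional
spaces.

Two much studied classes lie inside the class of zero entropy systems. A system
is {\it tame} if the orbit of a continuous function never contains a sequence
equivalent to the standard basis of $\ell_1$. This notion is due to
A. K\"ohler \cite{Ko}, and E. Glasner and M. Megrelishvili showed that in the
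metrizable case it amounts to representability on a Banach space not containing
$\ell_1$ \cite{GM12}. A system is {\it null} if its topological sequence
entropy \cite{Go} vanishes along every sequence. D. Kerr and H. Li
characterized both properties by combinatorial independence, and from their
description one sees that null systems are tame \cite{KL}. The Sturmian coding
of an irrational rotation is a null zero-dimensional extension of a null
system, and much of the work on these classes concerns similar codings (see
\cite{GM18,FKY}). This raises the question of whether every tame system, or
at least every null system, has a tame zero-dimensional extension. To our
knowledge the question has been undecided, although we have not seen it formally
posed.

We show that the answer is negative, even for minimal null systems of dimension
one. Our example is an extension of the dyadic odometer which is one-to-one
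outside a single orbit, and every tame extension of it, metrizable or not,
contains a nontrivial continuum.

Section~\ref{S-two} contains the main argument, which involves no dynamics.
We exhibit a family of $[0,1]$-valued functions whose independent subfamilies
have bounded size at each scale, but which cannot be rounded to a
$\{0,1\}$-valued family without creating a copy of $\ell_1$. The closest
earlier result that we know of comes from learning theory. N. Alon, S. Hanneke,
R. Holzman, and S. Moran \cite{AHHM} found partially defined
$\{0,1\}$-valued functions of Vapnik-Chervonenkis dimension one all of whose
completions have infinite dimension, and further obstructions of this sort
appear in \cite{BKT}. Such results produce large finite independent families.
They bear on nullness, whereas to violate tameness one needs a single infinite
family. We obtain one by a transfinite induction, which borrows the use of
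well-founded trees from Bourgain's $\ell_1$ index \cite{Bo} and the scheme of
iterated subdivision from the repeated averages of Argyros, Mercourakis, and
Tsarpalias \cite{AMT}.

In Section~\ref{S-min} we place this family inside an almost one-to-one
extension of the odometer, using the standard semicocycle construction
\cite{DD}, and verify that the resulting system is null. As a corollary we find
a Toeplitz sequence with values in $[0,1]$ which is a tame function on $\Z$ but
lies at distance $1/2$ from the span of the indicator functions of tame sets.

\section{Two-valued approximation and $\ell_1$}\label{S-two}

Throughout, $\N=\{0,1,2,\dots\}$ and $\lambda$ is Lebesgue measure on $[0,1)$.
A {\it dyadic interval} is a set $[k2^{-n},(k+1)2^{-n})\subseteq[0,1)$ with
$k,n\in\N$. Let $\Sigma$ be the countable set of functions $[0,1)\to\N$ which
are constant on each member of some finite partition into dyadic intervals. We
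regard $\Sigma$ as a discrete alphabet, give $\Sigma^{\N}$ the product topology,
and write $\Sigma^*$ for the set of finite words, including the empty one. For
$p\in\Sigma^*$ we denote by $|p|$ its length and by $[p]$ the set of
$x\in\Sigma^{\N}$ which begin with $p$. Evaluating all letters at a point
$s\in[0,1)$ turns $p$ into a word $p(s)$ over $\N$, and turns
$x\in\Sigma^{\N}$ into a sequence $x(s)\in\N^{\N}$.

For $b\in\Sigma^*$ define a locally constant function
$f_b:\Sigma^{\N}\to[0,1]$ by
$$ f_b(x)=\lambda(\{s\in[0,1): x(s)\text{ begins with }b(s)\}). $$
If $|p|=|q|$ we set $A(p,q)=\{s:p(s)=q(s)\}$. Thus $f_q$ takes the value
$\lambda(A(p,q))$ on $[p]$.

\begin{definition}
Let $r<r'$. A finite family $(g_k)_{k\in K}$ of real functions on a set is
{\it $(r,r')$-independent} if for every $L\subseteq K$ there is a point at which
$g_k\geq r'$ for all $k\in L$ and $g_k\leq r$ for all $k\in K\setminus L$.
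\end{definition}

\begin{lemma}\label{L-small}
If $f_{b_1},\dots,f_{b_N}$ are $(r,r')$-independent then
$N(r'-r)^2\leq 8\log(N+1)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)$ be uniformly distributed
in $\{-1,1\}^N$. By independence,
$$ \mathbb{E}\sup_x\sum_k\varepsilon_kf_{b_k}(x)\geq N(r'-r)/2 . $$
Fix $s\in[0,1)$. The vector in $\{0,1\}^N$ recording which of the words
$b_k(s)$ are initial segments of a given sequence is determined by the longest
such word, if there is one. It therefore ranges over a set $\Lambda_s$ with at
most $N+1$ elements. The usual bound for a maximum of Rademacher sums gives
$$ \mathbb{E}\sup_x\sum_k\varepsilon_kf_{b_k}(x)
\leq\int_0^1\mathbb{E}\max_{e\in\Lambda_s}\langle\varepsilon,e\rangle\,ds
\leq\sqrt{2N\log(N+1)} , $$
and the lemma follows.
\end{proof}

Recall Rosenthal's theorem \cite{Ro}: a uniformly bounded sequence of real
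functions on a set has a subsequence which either converges pointwise or is
equivalent in the supremum norm to the standard basis of $\ell_1$. We give
$\{0,1\}^{\N}$ the uniform product measure.

\begin{theorem}\label{T-two}
For each $b\in\Sigma^*$ let $g_b:\Sigma^{\N}\to\{0,1\}$ be a function such that
\begin{enumerate}
\item $g_b$ is locally constant on a dense open set,
\item $g_b(x)=0$ whenever $f_b(x)=0$,
\item $g_b(x)=1$ whenever $f_b(x)\geq 1/2$.
\end{enumerate}
Then there are words $b_1,b_2,\dots$ and a continuous map
$\Phi:\{0,1\}^{\N}\to\Sigma^{\N}$ such that the functions $g_{b_k}\circ\Phi$ are
continuous and any two of them differ on a set of measure at least $1/16$. In
particular $(g_{b_k})_k$ has no pointwise convergent subsequence, and hence has
a subsequence equivalent to the standard basis of $\ell_1$.
\end{theorem}

The idea is to move through $[0,1)$ one small interval at a time, keeping
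finitely many pairs of words for which $g$ would take the value $0$ if the words
were made to disagree on all remaining intervals. On each interval either most
pairs can be made to agree without changing this value, or the interval yields
a new function $g_b$ which splits many of the cylinders constructed so far. The
first alternative cannot occur too often, because of (3).

\begin{proof}
{\it Step 1: Realizable functions.}
A set $Z\subseteq\Sigma^*$ is {\it dense above} a word $u_0$ if every extension
of $u_0$ has an extension in $Z$. Call $Z$ {\it thin} if it is dense above no
word. Equivalently, every word has an extension none of whose extensions lies in
$Z$. A finite union of thin sets is thin, and $\Sigma^*$ is not thin. We can
therefore fix an ultrafilter $\cV$ on $\Sigma^*$ containing the complement of
every thin set. Each member of $\cV$ is then dense above some word. We also fix
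a nonprincipal ultrafilter $\cU$ on $\N$.

Let $\Pi$ be the set of pairs of words of equal length. Call a function
$V:\Pi\to\{0,1\}$ {\it realizable} if, given finitely many pairs
$(p_1,q),\dots,(p_m,q)\in\Pi$ with the same second word, there are
$u,b\in\Sigma^*$ such that
$$ g_b\equiv V(p_i,q)\text{ on }[p_iu]\qquad(i=1,\dots,m). $$
For $(p,q)\in\Pi$ the set of $u$ such that $g_q$ is not constant on $[pu]$ is
thin, by (1). So we may define $V_0(p,q)$ as the constant value of $g_q$ on
$[pu]$ for $\cV$-almost every $u$. Taking $b=q$ shows that $V_0$ is realizable.
By (2) and (3),
\begin{equation}\label{E-promise}
V_0(p,q)=0\ \text{ if }A(p,q)=\emptyset,\qquad
V_0(p,q)=1\ \text{ if }\lambda(A(p,q))\geq 1/2 .
\end{equation}

{\it Step 2: Disagreement on an interval.}
For a dyadic interval $P$ and $\alpha\in\N$ write $\alpha_P$ for the letter equal
to $\alpha$ on $P$ and to $0$ elsewhere. Appending a common word to $p$ and $q$
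does not change $A(p,q)$, while
$A(p\alpha_P,q\beta_P)=A(p,q)\setminus P$ for $\alpha\neq\beta$. For
$V:\Pi\to\{0,1\}$ put
\begin{align*}
(EV)(p,q)&=\lim_{u\to\cV}V(pu,qu),\\
(R^0_PV)(p,q)&=\lim_{\beta\to\cU}\,\lim_{\alpha\to\cU}
(EV)(p\alpha_P,q\beta_P).
\end{align*}
For each countable ordinal $\gamma>0$ choose ordinals $\gamma_n<\gamma$ as
follows: $\gamma_n$ is the predecessor of $\gamma$ if there is one, and otherwise
$\gamma_n$ increases to $\gamma$. Then every ordinal less than $\omega^\gamma$ is
less than $\omega^{\gamma_n}\cdot n$ for all large $n$. Define recursively
$$ R^\gamma_PV=\lim_{n\to\cU}R^{\gamma_n}_{P_1}R^{\gamma_n}_{P_2}\cdots
R^{\gamma_n}_{P_{2^n}}V , $$
where $P_1,\dots,P_{2^n}$ is the partition of $P$ into $2^n$ equal intervals and
the limit is pointwise.

An ultrafilter limit of $\{0,1\}$-valued functions agrees on any finite set with
one of the functions. It follows by induction on $\gamma$ that $R^\gamma_PV$ is
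realizable whenever $V$ is. Another induction shows that if $V$ vanishes on all
pairs with $A(p,q)\subseteq C$ for some set $C$, then $R^\gamma_PV$ vanishes on
all pairs with $A(p,q)\subseteq C\cup P$. Taking $C=\emptyset$ and using
(\ref{E-promise}) we get
\begin{equation}\label{E-zero}
R^\gamma_{[0,1)}V_0=0\quad\text{for every countable }\gamma .
\end{equation}

{\it Step 3: Schemes.}
A {\it scheme of length $n$} consists of words $b_1,\dots,b_n$ together with
words $t_\sigma$ indexed by the binary strings $\sigma$ of length at most $n$,
with $t_\emptyset$ the empty word, such that for $k=1,\dots,n$:
\begin{enumerate}
\item[(a)] for each $\sigma\in\{0,1\}^{k-1}$ the words $t_{\sigma0}$ and
$t_{\sigma1}$ properly extend $t_\sigma$, and $g_{b_k}$ is constant on each of
$[t_{\sigma0}]$ and $[t_{\sigma1}]$,
\item[(b)] these two constants are different for at least one eighth of the
strings $\sigma\in\{0,1\}^{k-1}$.
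\end{enumerate}
Ordered by extension, the schemes form a countable tree.

Suppose that this tree has an infinite branch. For $\tau\in\{0,1\}^{\N}$ let
$\Phi(\tau)$ be the point which extends $t_\sigma$ for every initial segment
$\sigma$ of $\tau$. Then $\Phi$ is continuous and $g_{b_k}\circ\Phi$ depends only
on the first $k$ coordinates. If $l<k$ then by (b) the functions
$g_{b_l}\circ\Phi$ and $g_{b_k}\circ\Phi$ differ on a set of measure at least
$1/16$. By dominated convergence no subsequence converges pointwise, and the
theorem holds.

We therefore assume that there is no infinite branch and derive a contradiction.
Under this assumption there is a function $\rk$ from schemes to countable
ordinals which strictly decreases under proper extension.

A {\it position} $\pi$ consists of a scheme, say of length $n$, a word $q$, and
words $p_\sigma$ for $\sigma\in\{0,1\}^n$ such that $p_\sigma$ extends $t_\sigma$
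and $|p_\sigma|=|q|$. We write $\rk(\pi)$ for the rank of its scheme and set
$$ a(\pi)=2^{-n}\sum_{\sigma\in\{0,1\}^n}\lambda(A(p_\sigma,q)). $$
We say that $V$ {\it vanishes on} $\pi$ if $V(p_\sigma,q)=0$ for all $\sigma$.
Finally, $\rk_\gamma(\pi)$ denotes the unique ordinal $\kappa$ such that
$\rk(\pi)=\omega^\gamma\kappa+\eta$ with $\eta<\omega^\gamma$.

\smallskip
\noindent{\it Claim.} Let $\gamma$ be a countable ordinal, $P$ a dyadic interval,
$V$ a realizable function, and $\varepsilon>0$. If $R^\gamma_PV$ vanishes on a
position $\pi$, then $V$ vanishes on a position $\pi'$ such that
$\rk(\pi')\leq\rk(\pi)$, $a(\pi')\geq a(\pi)-\lambda(P)$, and
\begin{equation}\label{E-alt}
\rk_\gamma(\pi')<\rk_\gamma(\pi)\qquad\text{or}\qquad
a(\pi')\geq a(\pi)-(\tfrac18+\varepsilon)\lambda(P).
\end{equation}

{\it Step 4: The claim for $\gamma=0$.}
Let $\pi$ be given by a scheme of length $n$ and the words $q$ and $p_\sigma$.
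Write $V'=EV$, and for $\beta\in\N$ put
$$ H_\beta=\{\alpha\neq\beta:V'(p_\sigma\alpha_P,q\beta_P)=0
\text{ for all }\sigma\in\{0,1\}^n\}. $$
Since $R^0_PV$ vanishes on $\pi$, the set $H=\{\beta:H_\beta\in\cU\}$ belongs to
$\cU$. Choose $\beta\in H$, then $\alpha\in H\cap H_\beta$, and then
$\alpha'\in H_\beta\cap H_\alpha$. For all $\sigma$ we have
\begin{equation}\label{E-three}
V'(p_\sigma\alpha_P,q\beta_P)=V'(p_\sigma\alpha'_P,q\beta_P)
=V'(p_\sigma\alpha'_P,q\alpha_P)=0 .
\end{equation}
Let $J$ be the set of $\sigma$ with $V'(p_\sigma\alpha_P,q\alpha_P)=1$. Let $Z$
be the set of words $u$ such that $V(\bar pu,\bar qu)=V'(\bar p,\bar q)$ whenever
$\bar p$ is one of the words $p_\sigma\alpha_P$, $p_\sigma\alpha'_P$ and $\bar q$
is one of $q\alpha_P$, $q\beta_P$. Then $Z\in\cV$.

Suppose first that $|J|<2^n/8$. Take $u\in Z$. Form $\pi'$ by keeping the scheme,
replacing $q$ with $q\alpha_Pu$, and replacing $p_\sigma$ with
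$p_\sigma\alpha'_Pu$ if $\sigma\in J$ and with $p_\sigma\alpha_Pu$ if
$\sigma\notin J$. By (\ref{E-three}) and the definition of $J$, the function $V$
vanishes on $\pi'$. The set $A(p_\sigma,q)$ is unchanged for $\sigma\notin J$ and
loses at most $P$ for $\sigma\in J$. Hence $a(\pi')\geq a(\pi)-\lambda(P)/8$.

Now suppose that $|J|\geq 2^n/8$. The set $Z$ is dense above some word $u_0$.
Take $u_1\in Z$ extending $u_0$. Since $V$ is realizable there are words $u_2$
and $b$ such that
$$ g_b\equiv V(\bar pu_1,q\alpha_Pu_1)=V'(\bar p,q\alpha_P)
\text{ on }[\bar pu_1u_2] $$
for each of the words $\bar p$ above. As $u_1u_2$ extends $u_0$, it has an
extension $u\in Z$. Set
$$ b_{n+1}=b,\qquad t_{\sigma0}=p_\sigma\alpha'_Pu,\qquad
t_{\sigma1}=p_\sigma\alpha_Pu\qquad(\sigma\in\{0,1\}^n). $$
Then $g_b$ is $0$ on $[t_{\sigma0}]$, while on $[t_{\sigma1}]$ it is $1$ if
$\sigma\in J$ and $0$ otherwise. We have thus extended the scheme to one of
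length $n+1$. Let $\pi'$ consist of this scheme, the word $q\beta_Pu$, and the
words $t_{\sigma0},t_{\sigma1}$ themselves. By (\ref{E-three}) and the fact that
$u\in Z$, the function $V$ vanishes on $\pi'$. Moreover
$a(\pi')\geq a(\pi)-\lambda(P)$ and $\rk(\pi')<\rk(\pi)$. Since $\rk_0=\rk$, this
proves the claim for $\gamma=0$.

{\it Step 5: The claim for $\gamma>0$.}
Assume the claim for all smaller ordinals. Write
$\rk(\pi)=\omega^\gamma\kappa+\eta$ with $\eta<\omega^\gamma$. Choose $n$ such
that $\eta<\omega^{\gamma_n}\cdot n$, $n2^{-n}\leq\varepsilon/2$, and
$R^{\gamma_n}_{P_1}\cdots R^{\gamma_n}_{P_{2^n}}V$ vanishes on $\pi$. This is
possible because each condition holds for $\cU$-almost every $n$. Apply the claim
for $\gamma_n$ and $\varepsilon/2$ to $P_1,\dots,P_{2^n}$ in turn, using at the
$i$th stage the realizable function
$R^{\gamma_n}_{P_{i+1}}\cdots R^{\gamma_n}_{P_{2^n}}V$. We obtain positions
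$\pi=\pi_0,\pi_1,\dots,\pi_{2^n}=\pi'$ of nonincreasing rank such that $V$
vanishes on $\pi'$ and $a(\pi')\geq a(\pi)-\lambda(P)$.

If $\rk(\pi')<\omega^\gamma\kappa$ then the first alternative in (\ref{E-alt})
holds. Otherwise write $\omega^\gamma\kappa=\omega^{\gamma_n}\kappa'$. Every
$\pi_i$ then has rank in the interval
$[\omega^{\gamma_n}\kappa',\omega^{\gamma_n}(\kappa'+n))$, and so
$\rk_{\gamma_n}$ decreases at fewer than $n$ of the $2^n$ stages. At each of
these stages $a$ drops by at most $2^{-n}\lambda(P)$, and at each of the others
by at most $(\frac18+\frac\varepsilon2)2^{-n}\lambda(P)$. Summing gives the second
alternative, and the claim is proved.

{\it Step 6: Conclusion.}
Let $\pi$ be the position with the scheme of length $0$ and with both words empty,
so that $a(\pi)=1$. Choose a countable $\gamma$ with $\rk(\pi)<\omega^\gamma$. In
view of (\ref{E-zero}) the claim applies with $P=[0,1)$, $V=V_0$, and
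$\varepsilon=1/8$. As $\rk_\gamma(\pi)=0$, it yields a position $\pi'$ on which
$V_0$ vanishes and for which $a(\pi')\geq 3/4$. But by (\ref{E-promise}) every
position on which $V_0$ vanishes satisfies $a(\pi')<1/2$. This is the required
contradiction.
\end{proof}

\section{A minimal null system with no tame zero-dimensional
extension}\label{S-min}

By a {\it system} we mean a compact Hausdorff space $X$ with a homeomorphism $T$.
By Rosenthal's theorem, $(X,T)$ is tame if and only if for each real $f\in C(X)$
every sequence in $\{f\circ T^n:n\in\Z\}$ has a pointwise convergent subsequence.
Tameness passes to subsystems, products, and factors \cite{GM12}. For
$U\subseteq\Z$ let $X_U\subseteq\{0,1\}^{\Z}$ be the orbit closure of the
indicator function $1_U$ under the shift. Following \cite{GM18}, we call $U$
{\it tame} if $X_U$ is tame.

A finite set $I\subseteq\Z$ is an {\it independence set} for a pair $(O_0,O_1)$
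of subsets of $X$ if $\bigcap_{n\in I}T^{-n}O_{\sigma(n)}\neq\emptyset$ for all
$\sigma\in\{0,1\}^I$. A metrizable system fails to be null if and only if it has
two distinct points such that every pair of respective neighbourhoods has
arbitrarily large independence sets \cite[Section 5]{KL}.

We now define the example. Let $w_0,w_1,\dots$ list the words in $\Sigma^*$
without repetition, and set
$$ \varphi_j=2^{-j}\big\lfloor 2^j\min(1,2f_{w_j})\big\rfloor . $$
This function is locally constant and has finite range. It equals $0$ where
$f_{w_j}=0$ and equals $1$ where $f_{w_j}\geq 1/2$. Fix a dense sequence
$x_0,x_1,\dots$ in $\Sigma^{\N}$. As there are no isolated points, every tail of
this sequence is dense.

Let $\Z_2$ be the group of $2$-adic integers and $v$ its valuation, with
$v(0)=\infty$. For $z\in\Z_2\setminus\Z$ the first two nonzero binary digits of
$z$ occupy the places $v(z)$ and $v'(z):=v(z-2^{v(z)})$. Define a locally constant
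function $F:\Z_2\setminus\Z\to[0,1]$ by
$$ F(z)=\varphi_{v(z)}(x_{v'(z)}). $$
Let $Y\subseteq\Z_2\times[0,1]^{\Z}$ be the closure of the set of points
$$ \hat z=\big(z,(F(z+n))_{n\in\Z}\big),\qquad z\in\Z_2\setminus\Z , $$
and let $T:Y\to Y$ act by adding $1$ in the first coordinate and by the left shift
in the second. Define $e:Y\to[0,1]$ by $e(z,y)=y(0)$. Finally, fix
$\theta\in\Z_2\setminus\Z$ and put
$$ h(n)=e(T^n\hat\theta)=F(\theta+n)\qquad(n\in\Z). $$
Since $F$ is locally constant, $h$ is a Toeplitz sequence: each integer lies in a
two-sided arithmetic progression on which $h$ is constant.

The next lemma uses the Sauer-Shelah lemma \cite{Sa,Sh} in the following form.
Say that a family of sets {\it shatters} $K$ if its members meet $K$ in all
possible subsets. If a family of subsets of a set with at most $N$ elements
shatters no set with more than $d$ elements, then it has at most $(N+1)^d$
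members.

\begin{lemma}\label{L-null}
Let $0\leq r<r'\leq 1$. There is a bound on the cardinality of the finite sets
$I\subseteq\Z$ for which the functions $z\mapsto F(z+n)$, $n\in I$, are
$(r,r')$-independent on $\Z_2\setminus\Z$.
\end{lemma}

\begin{proof}
If $2^{-j}\leq(r'-r)/2$, then $\varphi_j(x)\leq r$ implies
$f_{w_j}(x)\leq(r+r')/4$, while $\varphi_j(x)\geq r'$ implies
$f_{w_j}(x)\geq r'/2$. By Lemma~\ref{L-small} there is thus a $d$ such that no
$d+1$ of the functions $\varphi_j$ are $(r,r')$-independent.

Observe that if $z\in\Z_2\setminus\Z$, $K\subseteq\Z$ is finite, and $c\in K$
maximizes $v(z+c)$, then
\begin{equation}\label{E-val}
v(z+k)=\min\big(v(z+c),v(k-c)\big)\qquad\text{for all }k\in K .
\end{equation}
Let $I$ be as in the statement, with $N=|I|\geq1$. Put
$$ D=I\cup\{n-2^{v(n-m)}:n,m\in I,\ n\neq m\}, $$
so that $|D|\leq N^2$. Given $z\in\Z_2\setminus\Z$, choose
\begin{itemize}
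\item $m\in I$ maximizing $s:=v(z+m)$,
\item $c\in D$ maximizing $t:=v(z+c)$,
\item $m'\in I$ maximizing $s':=v(z-2^s+m')$.
\end{itemize}
For $n\in I$ write $j_n=v(n-m)$ and $l_n=v(n-m')$, and for $n\neq m$ write
$i_n=v(n-2^{j_n}-c)$. These quantities depend only on $n$ and $(m,c,m')$. By
(\ref{E-val}), if $j_n<s$ then $v(z+n)=j_n$ and $v'(z+n)=\min(t,i_n)$, while if
$j_n\geq s$ then $v(z+n)=s$ and $v'(z+n)=\min(s',l_n)$. So $I$ is partitioned into
sets $I_1,\dots,I_4$ with
$$ F(z+n)=\begin{cases}
\varphi_{j_n}(x_{i_n}) & n\in I_1=\{n:j_n<s,\ i_n<t\},\\
\varphi_{j_n}(x_t) & n\in I_2=\{n:j_n<s,\ i_n\geq t\},\\
\varphi_s(x_{l_n}) & n\in I_3=\{n:j_n\geq s,\ l_n<s'\},\\
\varphi_s(x_{s'}) & n\in I_4=\{n:j_n\geq s,\ l_n\geq s'\}.
\end{cases} $$
Call $(m,c,m')$ together with this partition the {\it type} of $z$. Once
$(m,c,m')$ is fixed, each of the thresholds $s,t,s'$ can divide $I$ in at most
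$N+1$ ways. Hence there are at most $(N+1)^7$ types.

For each $L\subseteq I$ choose $z_L$ such that $F(z_L+n)\geq r'$ for $n\in L$ and
$F(z_L+n)\leq r$ for $n\in I\setminus L$. Consider the family of those $L$ for
which $z_L$ has a given type. There is at most one possibility for $L\cap I_1$
and there are at most two for $L\cap I_4$. By the choice of $d$, the family
shatters no subset of $I_2$ with $d+1$ elements. Nor does it shatter a subset $K$
of $I_3$ with $2^{d+1}$ elements. Indeed, if it did, we could identify $K$ with
$\{0,1\}^{d+1}$ and find for each $k=1,\dots,d+1$ an $s_k$ such that
$\varphi_{s_k}(x_{l_n})$ is at least $r'$ or at most $r$ according as the $k$th
coordinate of $n\in K$ is $1$ or $0$. This would make
$\varphi_{s_1},\dots,\varphi_{s_{d+1}}$ an $(r,r')$-independent family. (The last
argument is Assouad's duality \cite{As}.) The Sauer-Shelah lemma now gives
$$ 2^N\leq 2(N+1)^{7+d+2^{d+1}}, $$
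which bounds $N$.
\end{proof}

\begin{theorem}\label{T-main}
The system $(Y,T)$ and the sequence $h$ have the following properties:
\begin{enumerate}
\item $(Y,T)$ is minimal, and its projection onto the odometer $\Z_2$ is
one-to-one over $\Z_2\setminus\Z$,
\item $(Y,T)$ is null,
\item no set $U\subseteq\Z$ which contains $h^{-1}(1)$ and is disjoint from
$h^{-1}(0)$ is tame,
\item if $(X,S)$ is tame and $\rho:X\to Y$ is a factor map, then $X$ has a closed
connected subset on which $e\circ\rho$ takes every value in $[0,1]$,
\item $Y$ has covering dimension one.
\end{enumerate}
In particular $(Y,T)$ is not a factor of any zero-dimensional tame system.
\end{theorem}

\begin{proof}
(1). Since $F$ is continuous on $\Z_2\setminus\Z$, the only point of $Y$ over
$z\in\Z_2\setminus\Z$ is $\hat z$. A nonempty closed invariant subset of $Y$
projects onto $\Z_2$. It therefore contains all of the points $\hat z$, and so it
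equals $Y$.

(2). Let $(z,y)$ and $(z',y')$ be distinct points of $Y$. If $z\neq z'$ then they
have different residues modulo some $2^k$. For the two neighbourhoods defined by
these residues, an independence set has at most $k$ elements. If $z=z'$ we may
assume that $y(k)<r<r'<y'(k)$ for some $k,r,r'$. Let $I$ be an independence set
for the open neighbourhoods defined by requiring coordinate $k$ to be less than
$r$ and greater than $r'$, respectively. As the points $\hat z$ are dense,
Lemma~\ref{L-null} applies to $I+k$ and bounds $|I|$. Thus $(Y,T)$ is null.

(3). Let $U$ be such a set. For $x\in\Sigma^{\N}$ put
$$ Q_x=\{u\in X_U:u(2^j)=\varphi_j(x)\text{ for every }j
\text{ with }\varphi_j(x)\in\{0,1\}\}. $$
We first check that $Q_x$ is nonempty. Take $i_k\to\infty$ with $x_{i_k}\to x$.
Since $\theta+\Z$ is dense in $\Z_2$, there are integers $n_k$ with
$v(\theta+n_k)=i_k$. For fixed $j$ and all large $k$, the first two nonzero digits
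of $\theta+n_k+2^j$ occupy the places $j$ and $i_k$, and so
$$ h(n_k+2^j)=\varphi_j(x_{i_k})=\varphi_j(x). $$
Hence every cluster point of the sequences $1_U(n_k+\cdot\,)$ lies in $Q_x$.

The set $\{(x,u):u\in Q_x\}$ is closed in $\Sigma^{\N}\times X_U$, because the
$\varphi_j$ are locally constant. Since $X_U$ is compact, it follows that
$\{x:Q_x\cap C\neq\emptyset\}$ is closed for every cylinder set $C$. Fix an
enumeration of $\Z$, and let $u_x$ be the least element of the compact set $Q_x$
in the resulting lexicographic order. The first $l$ coordinates of $u_x$ form the
least pattern of length $l$ whose cylinder meets $Q_x$. Consequently each set
$\{x:u_x(n)=1\}$ is a finite Boolean combination of closed sets, and so has
nowhere dense boundary.

The functions $g_{w_j}(x)=u_x(2^j)$ therefore satisfy the three hypotheses of
Theorem~\ref{T-two}. We obtain indices $j_1,j_2,\dots$ such that the functions
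$x\mapsto u_x(2^{j_k})$ have no pointwise convergent subsequence. The same is then
true of the functions $u\mapsto u(2^{j_k})$ on $X_U$. These lie in the orbit of a
single continuous function, and so $X_U$ is not tame.

(4). Suppose that some clopen set $C\subseteq X$ contains $(e\circ\rho)^{-1}(1)$
and is disjoint from $(e\circ\rho)^{-1}(0)$. Take $\xi\in X$ with
$\rho(\xi)=\hat\theta$ and set $U=\{n:S^n\xi\in C\}$. Then $X_U$ is a factor of
the orbit closure of $\xi$ and hence is tame, contrary to (3). So there is no such
$C$. In a compact Hausdorff space, two disjoint closed sets which are not
separated by a clopen set both meet some connected component. On this component
$e\circ\rho$ takes the values $0$ and $1$, and hence all values in between.

(5). Null systems are tame \cite{KL}, so (2) and (4) give $\dim Y\geq1$. For the
reverse inequality consider the fibre over $0\in\Z_2$. If $n=2^j$, then near $n$
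the function $F$ takes its values in the finite range of $\varphi_j$. Every other
nonzero integer $n$ has at least two nonzero digits in $\Z_2$, and $F$ is constant
near $n$. Thus on this fibre each coordinate $y(n)$ with $n\neq0$ takes only
finitely many values. The fibre therefore embeds in the product of $[0,1]$ and a
zero-dimensional compact space, and has dimension at most one. All other fibres
are translates of this one or singletons. By Hurewicz's theorem, a continuous map
between compact metric spaces lowers dimension by at most the largest dimension of
a fibre \cite[Theorem 1.12.4]{En}. Hence $\dim Y\leq1$.
\end{proof}

\begin{remark}
(i) The obstruction is not detected by invariant measures. By (1) the system
$(Y,T)$ is uniquely ergodic and measure-theoretically isomorphic to the odometer,
and by \cite{DH} it has a uniquely ergodic zero-dimensional extension with zero
entropy.

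(ii) The proof of Theorem~\ref{T-two} is specific to two-valued functions. We do
not know whether every metrizable tame system has a finite-dimensional tame
extension.
\end{remark}

The systems with a tame zero-dimensional extension form a class which is closed
under products, subsystems, and factors. This gives the following.

\begin{corollary}
There is a minimal null system which cannot be obtained from tame subshifts by
forming products, subsystems, and factors.
\end{corollary}

Write $\Tame(\Z)$ for the Banach algebra of real sequences of the form
$n\mapsto f(S^n\xi)$, where $(X,S)$ is tame, $\xi\in X$, and $f\in C(X)$
\cite{GM12}. Its idempotents are the indicator functions of the tame subsets of
$\Z$, and these subsets form a Boolean algebra.

\begin{corollary}
The algebra $\Tame(\Z)$ is not generated by its idempotents. More precisely, the
Toeplitz sequence $h:\Z\to[0,1]$ belongs to $\Tame(\Z)$, and its uniform distance
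from the linear span of the idempotents is $1/2$.
\end{corollary}

\begin{proof}
We have $h\in\Tame(\Z)$ by Theorem~\ref{T-main}(2), and $h$ is within $1/2$ of a
constant. Suppose that $h'$ is a linear combination of idempotents with
$\|h-h'\|_\infty<1/2$. Then $U=\{n:h'(n)>1/2\}$ is a Boolean combination of tame
sets and hence is tame. But $U$ contains $h^{-1}(1)$ and is disjoint from
$h^{-1}(0)$, contradicting Theorem~\ref{T-main}(3).
\end{proof}

\end{document}
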